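# A short proof of the MOSES theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** MOSES is the block form of the incremental truncated SVD. Eftekhari, Hauser and Grammenos bounded its reconstruction error and population risk on Gaussian data. We prove their theorem, in a stronger form with explicit constants, from one elementary trace lemma and two textbook Gaussian tail bounds. A separate final section, which that proof does not use, shows that blocks of size $O(r/\varepsilon^2)$ make MOSES $(1+\varepsilon)$-optimal at all times, for every covariance matrix.

## 1. The theorem and what is new

### Setting

Fix integers $1\le r<n$, $b\ge r$ and $K\ge1$, and put $T=Kb$. (If $r=n$, nothing is truncated.) Data arrive in blocks $X_1,\dots,X_K\in\mathbb R^{n\times b}$, and $Y_k=[X_1\ \cdots\ X_k]$. All projections below are orthogonal, $\sigma_r$ denotes the $r$th largest singular value, and $\preceq$ is the positive semidefinite order.

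Starting from the empty matrix $\hat Y_0$, MOSES appends a block and takes a rank-$r$ truncated SVD:
$$
B_k=[\hat Y_{k-1}\ \ X_k],\qquad \hat Y_k=\Pi_kB_k .
$$
Here $\Pi_k$ projects onto the span of $r$ leading eigenvectors of $M_k=B_kB_k^\top$, with ties broken by any fixed measurable rule.

In the *Gaussian model*, the data columns are independent $N(0,\Xi)$ vectors. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\Xi$, and put $\rho^2=\sum_{i>r}\lambda_i$. Let $R_k$ project onto the orthogonal complement of the column span of $\hat Y_k$. The reconstruction error and the population risk are
$$
E_k=\|Y_k-\hat Y_k\|_F^2,\qquad
L_k=\mathbb E_{y\sim N(0,\Xi)}\|R_ky\|_2^2=\|R_k\Xi^{1/2}\|_F^2 .
$$

**Theorem 1** (Eftekhari, Hauser and Grammenos [1, Theorem 1]). *In the Gaussian model with $\lambda_r>0$, let $p>1$ and $1\le\alpha\le\sqrt{T/\log T}$. Put*
$$
\kappa^2=\frac{\lambda_1}{\lambda_r},\qquad
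\eta=\kappa+\sqrt{\frac{2\alpha\rho^2}{p^{1/3}\lambda_r}},\qquad s=p\eta^2,
$$
$$
\Phi=\frac{\alpha\,p^{1/3}\,4^{s}}{(p^{1/3}-1)^2}\,
\min\big(\kappa^2\rho^2,\ r\lambda_1+\rho^2\big)\Big(\frac Ks\Big)^{s-1}.
$$
*Suppose that $b\ge\alpha p^{1/3}r/(p^{1/6}-1)^2$, $b\ge C\alpha r$ and $K\ge s$. Then, except with probability at most $T^{-c\alpha^2}+e^{-c\alpha r}$,*
$$
\frac{E_K}{T}\lesssim\Phi,\qquad
L_K\lesssim\Phi+\alpha(n-r)\lambda_1\sqrt{\frac{\log T}{T}} .
$$
*Here $C,c>0$ and the constants implied by $\lesssim$ are universal.*

### Previous work

The only proof of Theorem 1 that I know is the original one, which uses seven lemmas. It tracks the row spaces of the iterates through two inductions, and derives a multiplicative error recursion from a Wedin-type perturbation bound. It then estimates the "innovation" of each block by a second perturbation argument, and bounds a sum of products of random growth factors.

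Other analyses of incremental and hierarchical SVD are deterministic. They bound the error through the discarded singular values or the truncation tolerances [2, 3, 4, 5], or lose a factor that grows with the depth of the merging tree [6].

### What is new

We deduce Theorem 1 from the following statement, which has no tuning parameters and no condition on $K$.

**Theorem 2.** *In the Gaussian model, let $b\ge64r$. Put $\Lambda=1$ if $\lambda_r>9\rho^2$, and $\Lambda=K$ otherwise. Then, with probability at least $1-3e^{-b/128}$,*
$$
\frac{E_K}{T}\le3\Lambda\rho^2,\qquad L_K\le17\Lambda\rho^2 .
$$

This removes the condition number $\kappa$ and the additive term in the population risk. It also replaces the exponent $s-1$ by $0$ or $1$.

The idea is to compare every iterate with one fixed subspace, and to bound all truncations together. The energy discarded outside that subspace is at most the energy the data had there. The energy discarded inside it is at most half of the total discarded, provided the iterates stay close to the subspace. No growth factors arise.

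Sections 2 and 3 contain the whole proof of Theorems 1 and 2. Besides elementary linear algebra, they use only the following two facts, valid for $t\ge0$. A *standard Gaussian* matrix has independent $N(0,1)$ entries.

* **(G1)** If $G$ is standard Gaussian and $f$ is $\ell$-Lipschitz in the Frobenius norm, then $\mathbb P\{f(G)>\mathbb Ef(G)+\ell t\}\le e^{-t^2/2}$ [7, Proposition 5.34].
* **(G2)** If $H$ is an $r\times m$ standard Gaussian matrix with $m\ge r$, then $\mathbb P\{\sigma_r(H)<\sqrt m-\sqrt r-t\}\le e^{-t^2/2}$ [8, Theorem II.13].

Some ingredients are familiar. Identity (2) below is known (see [1], and compare [2, 3]). Telescoping Gram matrices as in (1) is standard in the analysis of Frequent Directions [9]. The first inequality in (4) is a simple relative of the Davis–Kahan and Wedin $\sin\Theta$ bounds. All three are proved here. The new step is part (b) of the following lemma.

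## 2. A deterministic lemma

**Lemma.** *Let the data be arbitrary. Let $P$ be any projection of rank $r$, and put $Q=I-P$ and $N_k=\|QY_k\|_F^2$.*

*(a) We always have $E_K\le(K+1)N_K$.*

*(b) If $\sigma_r(Y_k)^2>4N_k$ for $k=1,\dots,K$, then $E_K\le2N_K$.*

**Proof.** Split $M_k$ into the kept part $A_k=\Pi_kM_k=\hat Y_k\hat Y_k^\top$ and the discarded part $D_k=(I-\Pi_k)M_k$. Both are positive semidefinite. Since $A_k+D_k=A_{k-1}+X_kX_k^\top$ and $A_0=0$,
$$
Y_kY_k^\top=A_k+D_1+\dots+D_k. \tag{1}
$$
Also $Y_k\hat Y_k^\top=A_k$, because by induction
$$
Y_k\hat Y_k^\top=(Y_{k-1}\hat Y_{k-1}^\top+X_kX_k^\top)\Pi_k=M_k\Pi_k .
$$
Expanding the square in $E_k$ therefore gives
$$
E_k=\operatorname{tr}(Y_kY_k^\top)-\operatorname{tr}A_k=\sum_{j\le k}\operatorname{tr}D_j. \tag{2}
$$
Multiplying (1) by $Q$ and taking traces gives a sum of nonnegative terms:
$$
N_k=\operatorname{tr}(QA_k)+\sum_{j\le k}\operatorname{tr}(QD_j). \tag{3}
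$$

Since $P$ and $\Pi_k$ both have rank $r$, we may define
$$
\tau_k=r-\operatorname{tr}(P\Pi_k)=\operatorname{tr}(Q\Pi_k)=\operatorname{tr}\big(P(I-\Pi_k)\big)\ge0 .
$$
Let $\mu_k\ge\nu_k$ be the $r$th and $(r+1)$st largest eigenvalues of $M_k$. Then $A_k\succeq\mu_k\Pi_k$ and $D_k\preceq\nu_k(I-\Pi_k)$. Hence $\operatorname{tr}(QA_k)\ge\mu_k\tau_k$ and $\operatorname{tr}(PD_k)\le\nu_k\tau_k$. With (2), (3) and $P+Q=I$, this yields
$$
\mu_k\tau_k\le N_k,\qquad E_k\le N_k+\sum_{j\le k}\nu_j\tau_j. \tag{4}
$$

Part (a) follows, since $\nu_j\tau_j\le\mu_j\tau_j\le N_j\le N_K$.

For (b), suppose that $\tau_1,\dots,\tau_k\le\frac12$, which is vacuous for $k=0$. By (2) we have $\sum_{j\le k}\nu_j\le E_k$. So (4) gives $E_k\le N_k+\frac12E_k$, that is, $E_k\le2N_k$. If $k<K$, then (1) and (2) give
$$
M_{k+1}=Y_{k+1}Y_{k+1}^\top-\sum_{j\le k}D_j\ \succeq\ Y_{k+1}Y_{k+1}^\top-E_kI .
$$
Thus $\mu_{k+1}>4N_{k+1}-2N_k\ge2N_{k+1}$, and (4) gives $\tau_{k+1}\le\frac12$. By induction, $E_K\le2N_K$. ∎

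## 3. Proof of the theorems

**Proof of Theorem 2.** Work in an orthonormal eigenbasis of $\Xi$, so that $\Xi^{1/2}=\Sigma=\operatorname{diag}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_n})$. Write $Y_k=\Sigma G_k$ with $G_k$ standard Gaussian, and let $H_k$ consist of the first $r$ rows of $G_k$. Let $P$ project onto the first $r$ coordinates.

The map $G_k\mapsto\|Q\Sigma G_k\|_F=\sqrt{N_k}$ is $\rho$-Lipschitz. Its mean is at most $\rho\sqrt{kb}$, because $\mathbb EN_k=kb\rho^2$. Apply (G1) and (G2) with $t=\sqrt{kb}/8$, noting that $\sqrt r\le t$. We obtain
$$
\sqrt{N_k}\le\tfrac98\rho\sqrt{kb},\qquad
\sigma_r(H_k)\ge\tfrac34\sqrt{kb}\qquad(k=1,\dots,K), \tag{5}
$$
except with probability at most $2\sum_{k\ge1}x^k$, where $x=e^{-b/128}$. This is at most $3x$ when $x\le\frac13$, and otherwise there is nothing to prove. Assume (5) from now on.

*Reconstruction error.* If $\lambda_r>9\rho^2$, then for every $k$,
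$$
\sigma_r(Y_k)\ge\sigma_r(PY_k)\ge\sqrt{\lambda_r}\,\sigma_r(H_k)>\tfrac94\rho\sqrt{kb}\ge2\sqrt{N_k},
$$
so part (b) of the Lemma applies. Otherwise use part (a). In both cases
$$
E_K\le2\Lambda N_K\le3\Lambda\rho^2T .
$$

*Population risk.* Put $R=R_K$. Since $R\hat Y_K=0$, we have $\|RY_K\|_F^2\le E_K$. By (5), $PG_KG_K^\top P\succeq\frac9{16}TP$. Since $\Sigma PG_K=Y_K-QY_K$, it follows that
$$
\tfrac34\sqrt T\,\|R\Sigma P\|_F\le\|R\Sigma PG_K\|_F\le\sqrt{E_K}+\sqrt{N_K}\le3\rho\sqrt{\Lambda T}.
$$
Hence
$$
L_K=\|R\Sigma P\|_F^2+\|R\Sigma Q\|_F^2\le16\Lambda\rho^2+\rho^2\le17\Lambda\rho^2. \qquad∎
$$

**Proof of Theorem 1.** We check that $\Phi\ge\Lambda\rho^2$. Since $\eta\ge\kappa\ge1$, we have $s\ge p>1$, and so $p^{1/3}/(p^{1/3}-1)^2\ge p^{-1/3}\ge1/s$. Also $4^s\ge s^2$, and the minimum in $\Phi$ is at least $\rho^2$. Therefore
$$
\Phi\ge s\,(K/s)^{s-1}\rho^2 .
$$
As $K\ge s$, this is always at least $\rho^2$, and it is at least $K\rho^2$ when $s\ge2$. If $\lambda_r\le9\rho^2$, then indeed $s\ge2$, because
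$$
\sqrt s=\sqrt p\,\kappa+p^{1/3}\sqrt{2\alpha\rho^2/\lambda_r}\ \ge\ 1+\tfrac{\sqrt2}{3}>\sqrt2 .
$$
So $\Phi\ge\Lambda\rho^2$ in both cases. For $b\ge384\alpha r$, Theorem 2 now gives
$$
E_K/T\le3\Phi,\qquad L_K\le17\Phi,
$$
except with probability at most $3e^{-3\alpha r}\le e^{-\alpha r}$. ∎

**Remark.** This argument also avoids three steps in the arXiv version of [1] that need repair.

* There, the Hanson–Wright inequality is applied with a projection that depends on the same data. Here, (5) involves only fixed projections.
* There, a union bound produces a factor $K$ that is missing from the final failure probability. Here, the failure probabilities form a geometric series.
* There, the error recursion is unfolded without the error of the first block. Here, (2) includes it.

## 4. A complement: MOSES is nearly optimal for every covariance

The proof of Theorem 1 is complete, and does not depend on this section. The authors of [1] suggest that the dependence of their bound on $\kappa$ and $\rho$ is very likely not an artifact of their proof. We show that, in the Gaussian model, the approximation ratio can be bounded independently of the spectrum and of the length of the stream.

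**Theorem 3.** *There are universal constants $C,c>0$ with the following property. In the Gaussian model, let $0<\varepsilon\le1$ and $b\ge Cr/\varepsilon^2$. Then, with probability at least $1-6e^{-c\varepsilon^2b}$, simultaneously for all $k\ge1$,*
$$
E_k\le(1+\varepsilon)\,\mathrm{OPT}_k,\qquad L_k\le(1+\varepsilon)\rho^2,
$$
*where $\mathrm{OPT}_k=\min_{\operatorname{rank}Z\le r}\|Y_k-Z\|_F^2$.*

We use one more known result: random projections preserve projection costs. It is due to Cohen, Elder, Musco, Musco and Persu [10]. The form below is the lower half of the corollary "Dense Random Projection" in [11], applied to $\Xi^{1/2}$.

* **(G3)** There is a universal $C_0\ge1$ with the following property. Let $0<\delta<1$ and $u>0$, and let $Y$ have $m\ge C_0(r+u)/\delta^2$ independent $N(0,\Xi)$ columns. With probability at least $1-e^{-u}$, every projection $\Pi$ of rank at most $r$ satisfies
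$$
\|(I-\Pi)Y\|_F^2\ge(1-\delta)\,m\,\|(I-\Pi)\Xi^{1/2}\|_F^2 .
$$

**Proof of Theorem 3.** If $\rho=0$, then almost surely nothing is truncated and the first block spans the range of $\Xi$, so $E_k=L_k=0$. Assume $\rho>0$, so that $L_k\ge\rho^2>0$.

Put $\delta=\varepsilon/36$ and $u=\delta^2b/(2C_0)$, and choose $C$ so that $u\ge r$. For $k\ge1$, put
$$
a_k=\frac{E_k}{kb},\qquad\gamma_k=1+2\delta k^{-1/4}.
$$
Also set $R_0=Q$ (as in Section 3), $a_0=L_0=\rho^2$ and $\gamma_0=1$.

*The average past error controls the risk.* Apply (G3) to $Y_k$ with parameters $\delta k^{-1/4}$ and $u\sqrt k$. This is allowed because $C_0(r+u\sqrt k)\sqrt k/\delta^2\le kb$. Since $\|R_kY_k\|_F^2\le E_k$, we get
$$
L_k\le\gamma_ka_k,\qquad kb\rho^2\le\gamma_k\,\mathrm{OPT}_k\qquad(k\ge1), \tag{6}
$$
except with probability at most $\sum_{k\ge1}e^{-u\sqrt k}\le e^{-u}\sum_{k\ge1}e^{1-\sqrt k}\le5e^{-u}$.

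*The risk controls the next error.* For $k\ge0$, put $\xi_k=\|R_kX_{k+1}\|_F^2/(bL_k)$. As in [1], identity (2) and the optimality of the truncated SVD give
$$
E_{k+1}-E_k=\operatorname{tr}D_{k+1}\le\|R_kB_{k+1}\|_F^2=bL_k\xi_k .
$$
On the event (6), it follows that
$$
a_{k+1}\le a_k\,\frac{k+\gamma_k\xi_k}{k+1}\le a_k\exp\Big(\frac{\gamma_k\xi_k-1}{k+1}\Big).
$$
Put $w_j=\gamma_j/(j+1)$ and $S_k=\sum_{j=0}^{k-1}w_j(\xi_j-1)$. Since $\sum_{j\ge0}(\gamma_j-1)/(j+1)\le2\delta\sum_{j\ge1}j^{-5/4}\le10\delta$, we obtain
$$
a_k\le\rho^2\exp(S_k+10\delta). \tag{7}
$$

*The martingale $S_k$ stays small.* Condition on $X_1,\dots,X_j$. Then $\xi_j$ has the law of $\sum_i\beta_ig_i^2$, where the $g_i$ are independent $N(0,1)$ variables, $\sum_i\beta_i=1$ and $0\le\beta_i\le1/b$. For $0\le x\le\frac14$,
$$
\mathbb Ee^{x(g_i^2-1)}=e^{-x}(1-2x)^{-1/2}\le e^{2x^2}.
$$
Take $\theta=\delta b/2$. As $w_j\le1$, the process
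$$
\exp\Big(\theta S_k-\frac{2\theta^2}{b}\sum_{j<k}w_j^2\Big)
$$
is a nonnegative supermartingale starting at $1$. Since $\sum_{j\ge0}w_j^2\le4$, it is at least $e^{\delta^2b}$ whenever $S_k\ge6\delta$. By Ville's maximal inequality, it reaches that level with probability at most $e^{-\delta^2b}\le e^{-u}$.

Outside the two exceptional events, (7) gives $a_k\le e^{16\delta}\rho^2$ for every $k$. Both claims follow from (6), because $\gamma_ke^{16\delta}\le e^{18\delta}=e^{\varepsilon/2}\le1+\varepsilon$. ∎

## References

1. A. Eftekhari, R. A. Hauser and A. Grammenos, *MOSES: A streaming algorithm for linear dimensionality reduction*, arXiv:1806.01304.
2. Y. Chahlaoui, K. Gallivan and P. Van Dooren, *Recursive calculation of dominant singular subspaces*, SIAM J. Matrix Anal. Appl. 25 (2003), 445–463.
3. C. Himpe, T. Leibner and S. Rave, *Hierarchical approximate proper orthogonal decomposition*, arXiv:1607.05210.
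4. Y. Zhang, *An improved incremental singular value decomposition and new error bounds*, arXiv:2204.05398.
5. S. Staykov, *Incremental SVD for large-scale dynamic matrices: accuracy, subspace stability, refresh strategies, and financial factor-based risk models*, arXiv:2605.24514.
6. M. A. Iwen and B. W. Ong, *A distributed and incremental SVD algorithm for agglomerative data analysis on large networks*, arXiv:1601.07010.
7. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, arXiv:1011.3027.
8. K. R. Davidson and S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 317–366.
9. M. Ghashami, E. Liberty, J. M. Phillips and D. P. Woodruff, *Frequent Directions: simple and deterministic matrix sketching*, SIAM J. Comput. 45 (2016), 1762–1792.
10. M. B. Cohen, S. Elder, C. Musco, C. Musco and M. Persu, *Dimensionality reduction for k-means clustering and low rank approximation*, STOC 2015, arXiv:1410.6801.
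11. C. Musco and C. Musco, *Projection-cost-preserving sketches: proof strategies and constructions*, arXiv:2004.08434.
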